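\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Of}{\mathbb O}
\newcommand{\Pf}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Fn}{F^{*n}}
\newcommand{\On}{\mathbb O^{*n}}
\newcommand{\mG}{\widetilde{G}}
\newcommand{\mH}{\widetilde{H}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bh}{\mathbf h}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}

\title{A direct computation of the Plancherel measures\\ for coverings of $p$-adic $SL_2(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the Goldberg--Szpruch formula for the Plancherel measure of a genuine principal series representation of the $n$-fold cover of $p$-adic $SL_2$. We apply the two intertwining operators to the characteristic function of a ball and average over dilations. The argument uses neither Whittaker functionals nor $\gamma$-factors, and it is the same for odd and even $n$. It also applies when $p$ divides $n$, where the formula acquires the factor $|n|$.
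\end{abstract}

\section{Introduction}

The composition of two opposite standard intertwining operators is a scalar, and its reciprocal is, up to normalization, the Plancherel measure. For generic data on quasi-split $p$-adic groups, Shahidi \cite{Sha} expressed this scalar through $L$-functions by means of his local coefficients. His method rests on the uniqueness of Whittaker models, which fails for most covering groups. Goldberg and Szpruch \cite{GS} nevertheless carried it through for the tame coverings of $SL_2$. In this note we derive their formula directly from the definition of the operators.

Let $F$ be a $p$-adic field containing all $n^{\rm th}$ roots of unity, let $\mG$ be Kubota's $n$-fold cover of $SL_2(F)$, and let $\mH$ be the inverse image of the diagonal subgroup. An irreducible genuine smooth admissible representation $\tau$ of $\mH$ determines a character $\chi^n$ of $F^*$, a family of induced representations $I(\tau,s)$, and intertwining operators
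$$A_w(\tau,s):I(\tau,s)\rightarrow I(\tau^w,-s).$$
We define these operators using the measure that is self dual for a non-trivial character $\psi$ of $F$. In Section \ref{final} we prove that
\begin{equation}\label{main}
A_{w^{-1}}(\tau^w,-s)\circ A_w(\tau,s)=|n|\,q^{e(\psi)-e(\chi^n)}\,
\frac{L(ns,\chi^n)L(-ns,\chi^{-n})}{L(1-ns,\chi^{-n})L(1+ns,\chi^n)}\Id .
\end{equation}
Here $e(\cdot)$ is the conductor and $|n|$ is the absolute value of $n$ in $F$. If $\gcd(p,n)=1$ then $|n|=1$, and \eqref{main} is the main theorem of \cite{GS}.

The proof in \cite{GS} computes the matrices by which the two operators act on Whittaker functionals, and multiplies them case by case. It needs an explicit model of $\tau$, functional equations for partial zeta integrals and, for even $n$, the Weil index and Sweet's evaluation of the metaplectic $\widetilde\gamma$-factor. Szpruch \cite{Sz1} later reorganized these matrices using Lagrangian decompositions. For $4\nmid n$ and any $p$, he showed that the scalar in \eqref{main} is an average of the corresponding scalars for $SL_2(F)$ or its double cover, and that it is a positive constant times the above quotient of $L$-functions. For odd $n$ and $\chi^n$ unramified or quadratic, the constant is known to be the one in \eqref{main}, see Section 3.1 of \cite{Sz2}. To our knowledge, its closed form for all $n$ and $\tau$ has not appeared before. There is also a global approach to Plancherel measures of covering groups, through Eisenstein series, see \cite{Tang}.

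Our proof runs as follows. On the open Bruhat cell the two operators are convolutions with $T(z)$ and $T(z)^{-1}$, where $T$ is the projective representation of $F^*$ defined by $\tau$ and $s$. Testing their composition on the characteristic function of the ball $|x|\leq|a|$ expresses the scalar as an integral of the operators $T(t)$. The parameter $a$ enters this integral only through the Hilbert symbol $(a,t)$. Since the scalar does not depend on $a$, we may average over $a$. Only the $n^{\rm th}$ powers $t$ survive, and on these $T$ is a character. What is left is an elementary integral over units.

Several ingredients are borrowed. The convolution form of the intertwining operators is classical for the linear group, see \cite{GGPS} and \cite{Sally}. Test functions supported on the open cell are a standard tool, used for covers in \cite{GS} and \cite{FS}. Lemma \ref{scalar} is the usual argument of Bruhat, included for completeness. Averaging over twists by the Hilbert symbol was used to compute Plancherel measures in \cite{Sz1}, which is the work closest to ours. There it is applied to local coefficients matrices. Our contribution is to apply it to the intertwining integrals themselves, which makes the matrices unnecessary, and to evaluate the outcome by the substitution $t=y^n$.

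Sections \ref{prep} and \ref{cover} contain the preliminaries, and the computation is in Section \ref{inter}. No result of \cite{GS} or \cite{Sz1} is used. At the end of Section \ref{final} we recover the irreducibility theorem of \cite{GS}.

\section{Preparations}\label{prep}

\subsection{Basic notations}

Throughout, $F$ is a finite extension of $\mathbb Q_p$, with ring of integers $\Of$, maximal ideal $\Pf=\varpi\Of$, valuation $\ord$ and residue field of order $q$. We put $|x|=q^{-\ord(x)}$. The Haar measure $dx$ gives $\Of$ volume $1$, and $d^*x=|x|^{-1}dx$. Each set $\varpi^k\Of^*$ therefore has $d^*x$-volume $1-q^{-1}$.

If $\psi$ is a non-trivial character of $F$, then $e(\psi)$ is the least integer $k$ with $\psi(\Pf^k)=1$. The $\psi$-self dual measure is $d_\psi x=q^{e(\psi)/2}dx$. For an unramified character $\omega$ of $F^*$ we put $e(\omega)=0$ and $L(s,\omega)=(1-\omega(\varpi)q^{-s})^{-1}$. For ramified $\omega$ we put $L(s,\omega)=1$, and $e(\omega)$ is the least $k\geq1$ with $\omega(1+\Pf^k)=1$. Multiplicative characters need not be unitary.

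\subsection{The $n^{\rm th}$ power Hilbert symbol}

We fix $n\geq 1$ such that the group $\mu_n$ of $n^{\rm th}$ roots of unity in $F$ has order $n$, and we fix an embedding of $\mu_n$ in $\C^*$. We write $\Fn$ and $\On$ for the groups of $n^{\rm th}$ powers in $F^*$ and $\Of^*$. The Hilbert symbol $(\cdot,\cdot)$ is a non-degenerate bimultiplicative $\mu_n$-valued pairing on the finite group $F^*/\Fn$, and $(x,y)(y,x)=(x,-x)=1$. See Chapter XIII, Section 5 of \cite{Weil}. By orthogonality of characters,
\begin{equation}\label{orth}
\frac1{[F^*:\Fn]}\sum_{a\in F^*/\Fn}(a,t)=\begin{cases}1& t\in\Fn;\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Two integrals}

For a character $\chi$ of $\Fn$, let $\chi^n$ be the character $y\mapsto\chi(y^n)$ of $F^*$, and let $\chi^{-n}$ be its inverse.

\begin{lem}\label{integrals}
We have
\begin{align*}
n\int_{\On}\chi(t)\,dt&=\begin{cases}|n|(1-q^{-1})&\chi^n\text{ is unramified};\\ 0&\text{otherwise,}\end{cases}\\
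(1-q^{-1})\int_{\On}\ord(1-t)\chi(t)\,dt&=|n|\,q^{-\max\{1,e(\chi^n)\}}.
\end{align*}
\end{lem}

\begin{proof}
The map $y\mapsto y^n$ from $\Of^*$ onto $\On$ is $n$ to one, and its derivative has absolute value $|n|$. Hence
$$n\int_{\On}g(t)\,dt=|n|\int_{\Of^*}g(y^n)\,dy$$
for integrable $g$. This gives the first formula. For the second, write $\ord(1-y^n)=\sum_{\zeta\in\mu_n}\ord(1-\zeta y)$. The $n$ summands contribute equally, because $\chi^n(\zeta)=1$. Thus
$$\int_{\On}\ord(1-t)\chi(t)\,dt=|n|\int_{\Of^*}\ord(1-y)\chi^n(y)\,dy=|n|\sum_{k\geq1}\int_{1+\Pf^k}\chi^n(y)\,dy.$$
The last integral is $q^{-k}$ if $k\geq e(\chi^n)$ and is zero otherwise. Summing over $k$ finishes the proof.
\end{proof}

\section{The $n$-fold cover of $SL_2(F)$}\label{cover}

\subsection{Construction of the cover}

For $g\in SL_2(F)$, let $\kappa(g)$ be the first non-zero entry in the bottom row of $g$. The cover $\mG$ of \cite{Kub} consists of the pairs $(g,\epsilon)\in SL_2(F)\times\mu_n$, with
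$$(g,\epsilon)(g',\epsilon')=\bigl(gg',c(g,g')\epsilon\epsilon'\bigr),\qquad
c(g,g')=\Bigl(\frac{\kappa(gg')}{\kappa(g)},\frac{\kappa(gg')}{\kappa(g')}\Bigr).$$
Put
$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad h(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
and let $\bu(x)$, $\bh(a)$, $\bw$ be their lifts with second coordinate $1$. The maps $\bu$ and $\bh$ are continuous. Multiplication by $u(x)$ on either side does not change $\kappa$, so
\begin{equation}\label{unip}
c\bigl(u(x),g\bigr)=c\bigl(g,u(x)\bigr)=1.
\end{equation}
Also $c(w,w^{-1})=(-1,1)=1$, so that $\bw^{-1}=(w^{-1},1)$.

\begin{lem}
For $z\in F^*$,
\begin{align}
\bw^{-1}\bh(z)&=\bh(z^{-1})\,\bw^{-1},\label{r0}\\
\bw\,\bu(-z^{-1})\,\bw^{-1}&=\bu(z)\,\bh(z)\,\bw^{-1}\bu(z),\label{r1}\\
\bw^{-1}\bu(z^{-1})\,\bw^{-1}&=\bu(-z)\,\bh(z^{-1})^{-1}\,\bw^{-1}\bu(-z).\label{r2}
\end{align}
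\end{lem}

\begin{proof}
The first two identities hold for the underlying matrices. Apart from \eqref{unip}, the cocycle values that occur in them are
\begin{gather*}
c\bigl(w^{-1},h(z)\bigr)=(z,z^2)=(z,-z)^2,\qquad c\bigl(h(z^{\pm1}),w^{-1}\bigr)=(1,z^{\mp1}),\\
c\bigl(wu(-z^{-1}),w^{-1}\bigr)=(-z^{-1},z^{-1}),
\end{gather*}
and these all equal $1$. To get \eqref{r2}, invert \eqref{r1}, multiply on the left by $\bw^{-2}$, and use \eqref{r0}. Here $\bw^{-2}$ commutes with $\bu(-z)$, by \eqref{unip}.
\end{proof}

\subsection{Representations of the Cartan subgroup}

Let $\mH=\{(h(a),\epsilon)\}$. We fix an irreducible smooth admissible representation $(\tau,V)$ of $\mH$ which is genuine, meaning that $(1,\epsilon)$ acts by $\epsilon$. Since $c(h(a),h(b))=(b,a)$, the elements $\bh(t)$ with $t\in\Fn$ form a central subgroup of finite index. By Schur's lemma, there is a character $\chi$ of $\Fn$ with
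$$\tau\bigl(\bh(t)\bigr)=\chi(t)\Id\qquad(t\in\Fn),$$
and hence $V$ is finite dimensional. For $s\in\C$ and $z\in F^*$ set
$$T(z)=|z|^s\,\tau\bigl(\bh(z)\bigr),\qquad X=\chi^n(\varpi)q^{-ns}.$$
Then $T(x)T(t)=(t,x)T(xt)$. In particular,
\begin{equation}\label{T}
T(x)^{-1}T(xt)=(x,t)\,T(t),\qquad T(\varpi^nz)=X\,T(z).
\end{equation}
The representation $\tau^w$ on $V$ is $h\mapsto\tau(\bw h\bw^{-1})$. By \eqref{r0},
\begin{equation}\label{tauw}
\tau^w\bigl(\bh(z)\bigr)=\tau\bigl(\bh(z^{-1})\bigr).
\end{equation}

\begin{remark}
In \cite{GS}, $\tau$ is induced from a character $(h(a),\epsilon)\mapsto\epsilon\chi(a)\xi_{\varpi,\psi}(a)$ of a maximal abelian subgroup. For $a\in\Fn$ the factor $\xi_{\varpi,\psi}(a)$ equals $1$: this holds by definition for odd $n$, and for even $n$ it is the inverse of the normalized Weil index of a square. So the invariant $\chi^n$ of \cite{GS} is the same as ours.
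\end{remark}

\subsection{Genuine principal series representations}

The space $I(\tau,s)$ consists of the smooth functions $f:\mG\rightarrow V$ such that
$$f\bigl(\bu(x)\,(h(a),\epsilon)\,g\bigr)=\epsilon\,|a|\,T(a)f(g).$$
The group $\mG$ acts on it by right translation, denoted $\rho$. The space $I(\tau^w,-s)$ is defined in the same way. For $f$ in either space put
$$\phi_f(x)=f\bigl(\bw^{-1}\bu(x)\bigr)\qquad(x\in F).$$
Let $I_0=\{f\in I(\tau,s)\mid f(1)=0\}$. By the Bruhat decomposition, $f\mapsto\phi_f$ is a bijection from $I_0$ onto the space of locally constant, compactly supported functions $F\rightarrow V$.

\begin{lem}\label{scalar}
If $X^2\neq1$, then every $\mG$-endomorphism $J$ of $I(\tau,s)$ is a scalar.
\end{lem}

\begin{proof}
The map $\ell(f)=(Jf)(1)$ is invariant under the operators $\rho(\bu(x))$, which translate $\phi_f$. By uniqueness of Haar measure, there is $M\in\End(V)$ with $\ell(f)=M\int_F\phi_f(x)\,dx$ for $f\in I_0$. Let $b=\varpi^n$ and replace $f$ by $\rho(\bh(b))f$. This multiplies $\ell(f)$ by $|b|X$. By \eqref{r0}, it replaces $\phi_f(x)$ by $|b|^{-1}X^{-1}\phi_f(b^{-2}x)$, so it multiplies the integral by $|b|X^{-1}$. As $X\neq X^{-1}$, the map $\ell$ vanishes on $I_0$.

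Hence $(Jf)(1)=Cf(1)$ for some $C\in\End(V)$ and all $f$. The operator $C$ commutes with $\tau$, so it is a scalar. Replacing $f$ by $\rho(g)f$ gives $(Jf)(g)=Cf(g)$.
\end{proof}

\section{Intertwining operators}\label{inter}

\subsection{Definition}

For $f\in I(\tau,s)$ and $f'\in I(\tau^w,-s)$ consider
\begin{equation}\label{defA}
(Af)(g)=\int_Ff\bigl(\bw\,\bu(y)g\bigr)\,dy,\qquad (A'f')(g)=\int_Ff'\bigl(\bw^{-1}\bu(y)g\bigr)\,dy.
\end{equation}
As usual, these integrals are continued meromorphically along holomorphic families. By this we mean families $f_s$ which are fixed by a common open subgroup and for which every $s\mapsto f_s(g)$ is entire. Each $f$ belongs to such a family, obtained by keeping its restriction to the inverse image of $SL_2(\Of)$ fixed. The resulting $\mG$-maps
$$A:I(\tau,s)\rightarrow I(\tau^w,-s),\qquad A':I(\tau^w,-s)\rightarrow I(\tau,s)$$
give the operators of \eqref{main}:
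\begin{equation}\label{psi}
A_w(\tau,s)=q^{e(\psi)/2}A,\qquad A_{w^{-1}}(\tau^w,-s)=q^{e(\psi)/2}A'.
\end{equation}

The next lemma makes the continuation explicit. Its proof, applied to right translates, also shows for every $g$ that the two integrals converge for $|X|<1$ and $|X|>1$ respectively, and that their continuations are regular for $X\neq1$. Put
$$D=\{z\in F^*\mid 0\leq\ord(z)<n\}.$$

\begin{lem}\label{conv}
Suppose that $X\neq1$. Let $x\in F$ and $a\in F^*$. If $\phi_f$, respectively $\phi_{f'}$, is constant on $x+a\Of$, then
\begin{align}
\phi_{Af}(x)&=\frac1{1-X}\int_{aD}T(z)\phi_f(x)\,d^*z+\int_{z\notin a\Of}T(z)\phi_f(x+z)\,d^*z,\label{A}\\
\phi_{A'f'}(x)&=\frac1{1-X^{-1}}\int_{aD}T(z)^{-1}\phi_{f'}(x)\,d^*z+\int_{z\notin a\Of}T(z)^{-1}\phi_{f'}(x-z)\,d^*z.\label{A'}
\end{align}
All four integrals converge absolutely.
\end{lem}

\begin{proof}
Take $g=\bw^{-1}\bu(x)$ in the first integral of \eqref{defA}, and substitute $y=-z^{-1}$. By \eqref{r1}, the integral becomes
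$$\int_{F^*}T(z)\phi_f(x+z)\,d^*z.$$
The part $z\notin a\Of$ comes from the compact set $y\in a^{-1}\Pf$. It therefore converges for all $s$, and is entire along a holomorphic family. The remaining part is the union of the disjoint sets $\varpi^{nj}aD$, $j\geq0$. By \eqref{T}, it contributes a geometric series with ratio $X$, whose sum for $|X|<1$ is the first term of \eqref{A}.

By continuation, this proves \eqref{A} for all $X\neq1$, provided $a$ is so small that the hypothesis holds for a whole holomorphic family through $f$. To remove this proviso, note that the right side of \eqref{A} is unchanged when $a$ is replaced by $\varpi^na$. Indeed, the first term is multiplied by $X$, while the second gains $\int_{aD}T(z)\phi_f(x)\,d^*z$.

In the second integral of \eqref{defA}, substitute $y=z^{-1}$. By \eqref{r2} and \eqref{tauw}, it becomes $\int_{F^*}T(z)^{-1}\phi_{f'}(x-z)\,d^*z$. The same argument, with ratio $X^{-1}$, gives \eqref{A'}.
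\end{proof}

\subsection{Reduction to an integral over units}

\begin{lem}\label{key}
Suppose that $X^2\neq1$, and put $R=(1-X)^{-1}(1-X^{-1})^{-1}$. Then $A'A=\lambda\Id$, where
$$\lambda=(1-q^{-1})\int_{\On}\bigl(nR+\ord(1-t)\bigr)\chi(t)\,dt.$$
\end{lem}

\begin{proof}
By Lemma \ref{scalar}, $A'A$ is a scalar $\lambda$. Given $a\in F^*$ and $v\in V$, let $f\in I_0$ be the function for which $\phi_f$ equals $v$ on $a\Of$ and vanishes elsewhere. By \eqref{A},
$$\phi_{Af}(-x)=\begin{cases}\displaystyle\frac1{1-X}\int_{aD}T(z)v\,d^*z&x\in a\Of;\\[3ex]
\displaystyle\int_{x+a\Of}T(z)v\,d^*z&x\notin a\Of.\end{cases}$$
This function is constant on $a\Of$, so \eqref{A'} computes $\phi_{A'Af}(0)=\lambda v$. Since $v$ is arbitrary, we obtain
$$\lambda\Id=R\int_{aD}\int_{aD}T(x)^{-1}T(z)\,d^*z\,d^*x+\int_{x\notin a\Of}\int_{x+a\Of}T(x)^{-1}T(z)\,d^*z\,d^*x.$$
Substitute $z=xt$, and then replace $x$ by $ax$. By \eqref{T},
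\begin{equation}\label{before}
\lambda\Id=R\int_{D}\int_{x^{-1}D}(ax,t)\,T(t)\,d^*t\,d^*x+\int_{x\notin\Of}\int_{1+x^{-1}\Of}(ax,t)\,T(t)\,d^*t\,d^*x.
\end{equation}
Both domains have finite volume, and $-n<\ord(t)<n$ on both. In particular, the double integrals converge absolutely.

Now average \eqref{before} over $a\in F^*/\Fn$. The left side does not change. By \eqref{orth}, the effect on the right side is to restrict $t$ to $\Fn$. The bound on $\ord(t)$ then forces $t\in\On$, where both integrands equal $\chi(t)\Id$ and $d^*t=dt$.

It remains to integrate over $x$ for a fixed unit $t$. In the first integral $x$ runs over $D$, which has volume $n(1-q^{-1})$. In the second it runs over the set $1\leq-\ord(x)\leq\ord(1-t)$, which has volume $\ord(1-t)(1-q^{-1})$.
\end{proof}

\section{The Plancherel measure and an irreducibility result}\label{final}

\begin{thm}\label{mainthm}
Let $\tau$ be an irreducible genuine smooth admissible representation of $\mH$. Then, meromorphically in $s$,
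$$A_{w^{-1}}(\tau^w,-s)\circ A_w(\tau,s)=\mu^{-1}(\tau,s)\Id,$$
where
$$\mu^{-1}(\tau,s)=|n|\,q^{e(\psi)-e(\chi^n)}\,\frac{L(ns,\chi^n)L(-ns,\chi^{-n})}{L(1-ns,\chi^{-n})L(1+ns,\chi^n)}.$$
\end{thm}

\begin{proof}
We may assume that $X^2\neq1$, as this excludes only a discrete set of $s$. By \eqref{psi} and Lemma \ref{key}, the composition is $q^{e(\psi)}\lambda\Id$. We evaluate $\lambda$ by Lemma \ref{integrals}. If $\chi^n$ is ramified, then $\lambda=|n|q^{-e(\chi^n)}$, and the four $L$-functions equal $1$. If $\chi^n$ is unramified, then
$$\lambda=|n|\left(\frac{(1-q^{-1})^2}{(1-X)(1-X^{-1})}+q^{-1}\right)=|n|\,\frac{(1-q^{-1}X^{-1})(1-q^{-1}X)}{(1-X)(1-X^{-1})}.$$
Since $X=\chi^n(\varpi)q^{-ns}$, the last fraction is the required quotient of $L$-functions.
\end{proof}

We conclude with the application given in \cite{GS} for $\gcd(p,n)=1$ and extended to all $p$ in \cite{Sz1}. The deduction follows theirs. It uses two general facts that played no part above.

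\begin{enumerate}
\item The Stone--von Neumann theorem, see Theorem 3.1 of \cite{Weiss}: the isomorphism class of $\tau$ is determined by its central character.
\item The Knapp--Stein theorem for covers, \cite{Luo}: for unitary $\tau$, the representation $I(\tau,0)$ is reducible exactly when $\tau\simeq\tau^w$ and $\mu^{-1}(\tau,s)$ has no pole at $s=0$.
\end{enumerate}

\begin{thm}
For unitary $\tau$, the representation $I(\tau,0)$ is reducible exactly when $n$ is odd and $\chi^n$ has order two.
\end{thm}

\begin{proof}
By Theorem \ref{mainthm}, $\mu^{-1}(\tau,s)$ has a pole at $s=0$ if and only if $\chi^n=1$. Note that $\bh(b)$ is central in $\mH$ if and only if $b^2\in\Fn$.

For odd $n$ this condition means $b\in\Fn$. So, by \eqref{tauw}, $\tau\simeq\tau^w$ if and only if $(\chi^n)^2=1$, and the claim follows.

Let $n$ be even and suppose that $\tau\simeq\tau^w$. For $y\in F^*$ put $b=y^{n/2}$. Then $\bh(b)$ is central, so $\tau(\bh(b))=\tau(\bh(b^{-1}))$ by \eqref{tauw}. Taking $s=0$, $x=b^{-1}$ and $t=y^n$ in \eqref{T} gives $\chi^n(y)=1$. Thus $\mu^{-1}(\tau,s)$ has a pole at $s=0$, and there is no reducibility for even $n$.
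\end{proof}

\end{document}
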